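\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm}{Theorem \ref{t_main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\GP}{\Game\bPi^0_3}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The complexity of non-differentiability sets]{The complexity of non-differentiability sets in higher dimensions}
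\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\R^n$ is universal if it contains a point of differentiability of every real-valued Lipschitz function. On the line these are the non-null sets, and it is a long-standing problem to describe them geometrically in higher dimensions. We determine exactly how complicated a description has to be: for every $n\ge2$, the family of compact universal sets is complete for the game class $\GP$. In particular, it lies outside the $\sigma$-algebra generated by the analytic sets. As an application, we obtain an effectively closed set on which some Lipschitz function is nowhere differentiable, although no computable, or even hyperarithmetical, Lipschitz function is.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

By Rademacher's Theorem, the points at which a Lipschitz function $f:\R^n\to\R$ is not differentiable form a null set. This paper is about the converse. Call $E\subseteq\R^n$ a \emph{non-differentiability set} if some Lipschitz $f:\R^n\to\R$ is differentiable at no point of $E$, and \emph{universal} otherwise. In one dimension there is a complete description.

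\begin{theorem}[Zahorski, \cite{Z}]
A subset of $\R$ is a non-differentiability set if and only if it is Lebesgue null.
\end{theorem}

For $n\ge2$, Preiss \cite{P} found universal null sets. Dor\'e and Maleva \cite{DM1,DM2} made them compact, and Dymond and Maleva \cite{DyM1} made them of Minkowski dimension one. Galicki and Turetsky \cite{GT}, having proved that computable Lipschitz functions are differentiable at computably random points, observed that a universal null set can be a $\Pi^0_1$ class. So even the simplest randomness tests cannot always be turned into Lipschitz functions, and one would like to know which of them can.

Maleva and Preiss \cite{MP} pose the general problem: is there a description of non-differentiability sets in terms of geometric measure theory? They prove that cone unrectifiability is a sufficient condition. Another sufficient condition is $\sigma$-porosity, and Dymond \cite{Dy} showed that the compact non-differentiability sets form a $\sigma$-ideal. Several neighbouring problems have geometric solutions. This is so for maps from $\R^2$ to $\R^2$ \cite{ACP}, for measures in place of sets \cite{AM,DPR}, and for typical functions in place of all functions \cite{DyM2}.

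We show that the problem for real-valued functions is of a different nature, already for compact sets. Let $\U_n$ be the family of compact universal subsets of $[0,1]^n$, viewed in the space of compact sets with the Hausdorff metric. The class $\GP$ consists of the sets which are defined by the existence of a winning strategy in an infinite game with $\bPi^0_3$ payoff.

\begin{mainthm}
For every $n\ge2$, the family $\U_n$ is $\GP$-complete.
\end{mainthm}

By comparison, $\U_1$ is an $F_\sigma$ set, and the compact $\sigma$-porous sets form a coanalytic family \cite{ZP}. The theorem has the following consequences for $n\ge2$.

\begin{enumerate}
\item Universality of a compact set is not equivalent to the existence, or to the non-existence, of a measure, a family of curves, a sequence of covers or any other object coded by a real and subject to a Borel condition. Countable Boolean combinations of such criteria do not suffice either. In this sense the question of Maleva and Preiss has a negative answer.
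\item No analytic family of compact sets generates all compact non-differentiability sets by countable unions.
\item Some $\Pi^0_1$ class is a non-differentiability set, and yet contains a point of differentiability of every hyperarithmetical Lipschitz function.
\end{enumerate}

\subsection{Structure of the paper}
The remainder of this section fixes notation and states the results that we quote. Section 2 gives the upper bound. Section 3, the main part of the paper, turns an arbitrary $\bPi^0_3$ game into a compact set. Section 4 derives the three consequences, and Section 5 lists some open problems.

\subsection{Preliminaries}

\subsubsection{Derivatives}
We write $Df(x;e)$ for the two-sided derivative of $f$ at $x$ along a vector $e$. For Lipschitz $f$, put
\[
\delta(f,x)=\inf_{P\in\R^n}\ \limsup_{y\to0}\frac{|f(x+y)-f(x)-P\cdot y|}{|y|}.
\]
This is a seminorm in $f$, it is at most $\Lip(f)$, and it vanishes exactly when $f$ is differentiable at $x$.

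Let $\mathcal L$ be the compact metrizable space of $1$-Lipschitz functions on $\R^n$ vanishing at $0$, with locally uniform convergence. A function $f\in\mathcal L$ is differentiable at $x$ if and only if for every rational $\varepsilon>0$ there are $P\in\Q^n$ and $k\ge1$ such that
\begin{equation}\label{e_closed}
|f(x+y)-f(x)-P\cdot y|\le\varepsilon|y|\quad\text{whenever }|y|\le1/k.
\end{equation}
Condition \eqref{e_closed} is closed in $(f,x)$, so differentiability is a $\bPi^0_3$ relation (compare \cite[Section 3]{GT}).

\subsubsection{Non-differentiability sets}
We use two known results.

\begin{theorem}[Zahorski; see \cite{FP}]\label{t_zahorski}
For every null $G_\delta$ set $G\subset\R$ there is a Lipschitz $\varphi:\R\to\R$ which is differentiable outside $G$, and has upper derivative $1$ and lower derivative $-1$ at each point of $G$.
\end{theorem}

\begin{theorem}[Theorem 2.4 in \cite{Dy}]\label{t_dymond}
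If a universal set is the union of countably many relatively closed subsets, then one of them is universal.
\end{theorem}

\subsubsection{Games}\label{s_games}
Our players are called Builder and Seeker. They alternately choose natural numbers, and Builder starts. A subset $A$ of a Polish space $Y$ is in $\GP$ if there is a $\bPi^0_3$ set $W\subseteq Y\times\N^\N$ such that $y\in A$ exactly when Seeker has a strategy that forces the play into the section $W_y$. The set $A$ is \emph{complete} if, in addition, every $\GP$ subset of $2^\N$ is a continuous preimage of $A$.

These games are determined \cite{Davis}, so $\GP\subseteq\boldsymbol\Delta^1_2$. The class is closed under continuous preimages. Since $\bPi^0_3$ can be parametrized by $2^\N$, so can $\GP$, and the diagonal argument shows that \emph{the complement of a complete set is not in} $\GP$. See \cite[Section 6D]{Mos} for background.

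\section{A game for universal sets}

Fix a continuous surjection $\beta\mapsto f_\beta$ from $2^\N$ onto $\mathcal L$. Given a compact $K\subseteq[0,1]^n$, consider the following game. In round $k$, Builder plays a bit $\beta(k)$ and Seeker plays a closed dyadic cube in $[0,1]^n$. Seeker may repeat his previous cube. He wins if his cubes decrease to a single point $x$, this point is in $K$, and $f_\beta$ is differentiable at $x$. The payoff is $\bPi^0_3$, jointly in $K$ and the play.

\begin{proposition}\label{p_upper}
$K$ is universal if and only if Seeker has a winning strategy. Hence $\U_n\in\GP$.
\end{proposition}

\begin{proof}
A winning strategy for Seeker produces a point of differentiability in $K$ for each $f\in\mathcal L$. By determinacy, it remains to show that $K$ is a non-differentiability set when Builder has a winning strategy. Fix such a strategy.

We first treat a nonempty compact set $F\subseteq K\cap(\R\setminus\Q)^n$. A \emph{cube of rank $k$} is a closed dyadic cube $Q$ of side $2^{-k}$ that meets $F$, and $Q^+$ denotes its parent. The boundaries of these cubes miss $F$. Let $Q_0=[0,1]^n$ and $\chi_{Q_0}=1$. For cubes of positive rank, choose inductively Lipschitz functions $\chi_Q:\R^n\to[0,1]$ which equal $1$ near $F\cap Q$ and are supported in $\operatorname{int}Q\cap\{\chi_{Q^+}=1\}$. Take decreasing numbers $r_k\in(0,1]$ such that, for $Q$ of rank $k$, we have $\Lip(\chi_Q)\le1/r_k$ and $\chi_Q=1$ on the $r_k$-neighbourhood of $F\cap Q$. Take $0=T_0<T_1<\cdots$ such that $|f_\beta-f_{\beta'}|\le2^{-k}r_k$ on $Q_0$ whenever $k\ge 1$ and $\beta,\beta'$ share their first $T_k$ bits.

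For $Q$ of rank $k$, let $g_Q$ be the function that Builder produces when Seeker moves to the rank $j$ ancestor of $Q$ in round $T_j$, for each $j\le k$, and otherwise repeats his cube. For $x\in F$, define $g_x$ in the same way from the infinite chain of cubes containing $x$. Then $g_x$ is not differentiable at $x$. If $x\in Q$ and $Q$ has rank $k\ge1$, then on $Q_0$
\[
|g_Q-g_{Q^+}|\le2^{-k}r_k,\qquad |g_x-g_Q|\le2^{-k-1}r_{k+1}.
\]
Put $f=g_{Q_0}+\sum_{Q\ne Q_0}\chi_Q\,(g_Q-g_{Q^+})$. The terms of rank $k$ change the partial sum only on the supports of their $\chi_Q$, where it becomes $(1-\chi_Q)g_{Q^+}+\chi_Qg_Q$. By induction, the gradient of every partial sum is bounded by $2$. So $f$ is Lipschitz.

Let $x\in F$, and let $y\ne x$ be close to $x$. Let $Q\ni x$ be the smallest cube with $\chi_Q(y)=1$, and let $k$ be its rank. Then $|y-x|\ge r_{k+1}$ and $|f(y)-g_Q(y)|\le2^{-k}r_{k+1}$, so $|f(y)-g_x(y)|\le2^{1-k}|y-x|$. Since $k\to\infty$ as $y\to x$, the function $f-g_x$ is differentiable at $x$, and $f$ is not. Thus $F$ is a non-differentiability set.

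Now let $G\supset\Q$ be a null $G_\delta$ set. The set $K\cap(\R\setminus G)^n$ is a countable union of sets $F$ as above. By Theorem \ref{t_dymond}, some Lipschitz function $g$ is nowhere differentiable on it. We finish as in \cite[Lemma 2.1]{DyM1}. With $\varphi$ from Theorem \ref{t_zahorski}, the function $\Phi(x)=\sum_i\varphi(x_i)$ is differentiable at the points of $(\R\setminus G)^n$ and has $\delta(\Phi,x)\ge1$ at all others. So $g+(\Lip(g)+1)\Phi$ is nowhere differentiable on $K$.
\end{proof}

\section{Coding games by compact sets}
\setcounter{theorem}{0}

\begin{theorem}\label{t_main}
For every $n\ge2$, the family $\U_n$ is $\GP$-complete.
\end{theorem}

\subsection{Overview of the proof}
There are three steps.

(1) We build a compact planar set whose points lie in ever thinner strips, together with functions $F_l$ that oscillate near each of its points. The oscillation leaves behind a horizontal derivative, approximately $D_l(x)$, with $\sum_lD_l(x)^2$ bounded. We read a play of the game from $x$. Builder moves whenever the partial sums of $\sum_l D_l(x)$ have travelled a unit distance, and Seeker's moves are written in the slopes of the strips. We then cut holes so that the set is porous at the points whose play Seeker loses.

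(2) A winning strategy for Builder gives a function $\sum_lm_lF_l$, in which $m_l$ is a bet on $D_l$. Bounded capital makes the function Lipschitz, and bets that do not tend to zero make it non-differentiable. The key fact is that a walk with finite quadratic variation can be steered in this way. There are bets with bounded capital that tend to zero only if the walk eventually makes exactly the moves which Builder wants.

(3) A winning strategy for Seeker gives a point of differentiability of any Lipschitz function. We maximize a perturbed directional derivative over the points that obey the strategy.

Several tools come from earlier work. Oscillations carried by thin strips were used by Cs\"ornyei, Preiss and Ti\v ser \cite{CPT}. The parameter $\lambda$ and condition (F1) below are modelled on the nested compact sets of Dor\'e and Maleva \cite{DM2}. Step (3) adapts the method of Preiss \cite{P}, with quadratic perturbations as in \cite{BP,LPT} and a maximal function estimate as in \cite{LPT,PS}.

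\subsection{Colouring games}
A \emph{position} is a finite sequence with terms in $\{-1,1\}$. Builder moves at positions of even length and Seeker at positions of odd length. A \emph{colouring} is a function $c$ from positions to $\N$. In the game of $c$, Seeker wins the play $\omega$ if $c(\omega\restriction(2k+1))\to\infty$ as $k\to\infty$. A strategy $\sigma$ for Builder is \emph{robust} if he wins every play in which he deviates from $\sigma$ only finitely often.

\begin{lemma}\label{l_normal}
Let $A\subseteq2^\N$ be in $\GP$. There is a continuous map $\alpha\mapsto c_\alpha$ such that in the game of $c_\alpha$ Seeker has a winning strategy if $\alpha\in A$, and Builder has a robust strategy if $\alpha\notin A$. If the payoff defining $A$ is lightface $\Pi^0_3$, then the map is computable.
\end{lemma}

\begin{proof}
First make the moves binary. A player codes $k$ by $k$ moves $-1$ followed by a move $1$, the opponent's moves being ignored meanwhile, and a player who never finishes a number loses.

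Next, insert before each round an extra round, in which Builder may restart the game and Seeker's move is ignored. Seeker wins if there are infinitely many restarts, or if he wins the last game started. Both changes preserve the winner and keep the payoff $\bPi^0_3$. If Builder could win the old game, he now has a robust strategy: follow the old strategy, and restart whenever he has deviated from it in the current game.

Finally, Builder's winning condition is $\bSigma^0_3$. So it can be written as ``for some $j$ there are infinitely many $k$ with $R(j,\alpha\restriction k,\omega\restriction k)$'', where $R$ is computable in the lightface case. For $s$ of length $2k+1$, let $c_\alpha(s)$ be the least $j\le k$ with $R(j,\alpha\restriction k,s\restriction k)$, or $k$ if there is none. Let $c_\alpha(s)=0$ for $s$ of even length.
\end{proof}

\subsection{Itineraries}
Until Subsection \ref{s_seeker} we work in the plane. For a \emph{time} $t=1,2,\dots$ put
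\[
p_t=2^{-8^t},\qquad S_t=4^{-t}\Z\cap[1,3],
\]
so that $p_{t+1}=p_t^8$. For $x\in\R^2$ and a slope $u\in S_t$, put
\[
d_{t,u}(x)=\dist(x_2-ux_1,\,p_t\Z),\qquad d_t(x)=\min_{i=1,2}\dist(x_i,p_t\Z).
\]
These functions are $4$-Lipschitz. \emph{Stage} $l\ge0$ is the set of times $I_l=\{t:9^l\le t<9^{l+1}\}$. An \emph{$l$-cell} is an open square of the grid with mesh $p_{9^l}$, that is, a component of $\{d_{9^l}>0\}$.

An \emph{itinerary} is a sequence $v=(v_t)_{t\ge1}$ in $[1,3]$. Its \emph{energy} is
\[
E(v)=\sum_{l}(\osc_lv)^2,\qquad\text{where }\osc_lv=\max_{t\in I_l}v_t-\min_{t\in I_l}v_t.
\]

\begin{definition}
Let $1\le\lambda\le2$. The point $x$ \emph{$\lambda$-follows} $v$ if
\begin{enumerate}
\item[(F1)] for each $i\ge0$ there is $t\in[3^i,\lambda3^i]$ with $v_t\in S_t$ and $d_{t,v_t}(x)\le\lambda p_t^4$;
\item[(F2)] $d_t(x)\ge p_t^{1+\lambda}$ and $d_{t,u}(x)\ge p_t^{1+\lambda}$ for all $t$ and all $u\in S_t\setminus\{v_t\}$.
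\end{enumerate}
Let $X$ be the set of $x\in[0,1]^2$ that $2$-follow an itinerary of energy at most $1$.
\end{definition}

Both conditions weaken as $\lambda$ grows, and both are closed in $(x,v)$. Since $E$ is lower semicontinuous, $X$ is compact.

We shall use the following estimate twice. If $2\rho\le p$, and $y(r)$ is an affine function with $|y'|\ge s>0$, then in any interval of length $\ell$ the set $\{r:\dist(y(r),p\Z)<\rho\}$ has measure at most
\begin{equation}\label{e_cross}
2\ell\rho/p+4\rho/s.
\end{equation}
On the segment $\{(r,2r):0<r<1/2\}$, take $v\equiv2$ and $\lambda=1$. Condition (F1) holds everywhere, and by \eqref{e_cross} condition (F2) fails for a set of $r$ of measure at most $6\sum_t4^tp_t<1/2$. Hence
\begin{equation}\label{e_start}
\text{some point $(r,2r)$ with $0<r<1/2$ $1$-follows the constant itinerary $2$.}
\end{equation}

\subsection{Oscillating functions}
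The constants in $O(\cdot)$ are absolute in this subsection and the next two.

Let $\theta_t:\R\to[0,1]$ equal $1$ within distance $3p_t^4$ of $p_t\Z$, equal $0$ at distance at least $4p_t^4$ from it, and be linear in between. Its mean is $7p_t^3$. Let $\psi_t$ be the primitive of $\theta_t-7p_t^3$ with $\psi_t(0)=0$, so that $|\psi_t|\le4p_t^4$.

Let $d_t^*(x)$ be the minimum of $d_t(x)$ and the second smallest of the numbers $d_{t,u}(x)$, $u\in S_t$, counted with multiplicity. Put
\[
\chi_t=\min\{1,(2p_t^{-3}d_t^*-1)^+\}.
\]
Then $\Lip(\chi_t)=O(p_t^{-3})$ and $\chi_t=1$ on $X$. Where $\chi_t>0$, at most one of the numbers $\theta_t(x_2-ux_1)$, $u\in S_t$, is nonzero.

For $t\in I_l$, let the target $T_t$ be the function $\chi_{9^l}$ if $t<3\cdot9^l$, and $0$ otherwise. Define functions of $x$ by
\begin{align*}
\kappa_t&=\chi_t\,(T_t-q_{t-1}),\\
(A_t,q_t)&=(A_{t-1},q_{t-1})+\kappa_t\sum_{u\in S_t}\theta_t(x_2-ux_1)\,(-u,1),\\
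\phi_t&=\kappa_t\sum_{u\in S_t}\psi_t(x_2-ux_1).
\end{align*}
Here and below, $(A_{t-1},q_{t-1})$ is to be read as $(0,0)$ when $t$ is the first time of a stage. Put $F_l=\sum_{t\in I_l}\phi_t$, and let $(\bar A_l,\bar q_l)$ be $(A_t,q_t)$ for the last $t\in I_l$.

\begin{lemma}\label{l_signal}
\begin{enumerate}
\item We have $0\le q_t\le1$ and $|A_t|\le6$, and both functions have Lipschitz constant $O(p_t^{-4})$. In particular, $\bar A_l$ and $\bar q_l$ vary by $O(2^{-l})$ on each $(l+1)$-cell.
\item We have $|\phi_t|=O(4^tp_t^4)$ and, almost everywhere,
\[
\nabla\phi_t=(A_t,q_t)-(A_{t-1},q_{t-1})+O(4^tp_t).
\]
Hence $\nabla F_l=(\bar A_l,\bar q_l)+O(2^{-l})$ almost everywhere.
\item $F_l$ vanishes near the boundary of each $l$-cell.
\item If $x$ $2$-follows $v$, then $q_{3\cdot9^l-1}(x)=1$, $\bar q_l(x)=0$ and $|\bar A_l(x)|\le\osc_lv$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each point, $q_t$ is a convex combination of $q_{t-1}$ and $T_t$. So during stage $l$ it stays in $[0,\chi_{9^l}]$, first increasing and then decreasing. Since $|A_t-A_{t-1}|\le3|q_t-q_{t-1}|$, we get $|A_t|\le6$. Where $\chi_{9^l}=0$ we have $\kappa_t=0$ throughout the stage, which gives (3).

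The field $\chi_t\sum_u\theta_t(x_2-ux_1)(-u,1)$ is bounded by $4$ and has Lipschitz constant $O(p_t^{-4})$. So the Lipschitz constant $L_t$ of $(A_t,q_t)$ satisfies $L_t\le5L_{t-1}+O(p_t^{-4})$, and (1) follows. Consequently $\Lip(\kappa_t)=O(p_t^{-3})$, and (2) follows from the product rule.

For (4), condition (F1) gives a time in $[9^l,2\cdot9^l]$ and a time in $[3\cdot9^l,6\cdot9^l]$ at which $q_t(x)=T_t(x)$. So $q_t(x)$ rises to $1$ and returns to $0$. By (F2), only the slope $v_t$ can contribute at time $t$. Thus $\bar A_l(x)=-\sum_{t\in I_l}v_t(q_t(x)-q_{t-1}(x))$, which is the difference of two averages of the numbers $v_t$, $t\in I_l$.
\end{proof}

If $x$ lies in the $(l+1)$-cell with centre $z$, put $D_l(x)=\bar A_l(z)$. By the lemma,
\begin{equation}\label{e_quad}
\sum_lD_l(x)^2=O(1)\qquad\text{for }x\in X.
\end{equation}

\subsection{The play of a point}
A number $u$ \emph{spells} $b\in\{-1,1\}$ \emph{at time} $t$ if $4^tu$ is an integer congruent to $b$ modulo $4$. A given number spells something at one time at most.

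We attach to each $l$-cell a position $s_l$ and a counter $G_l\in(-1,1)$. For $l=0$ the position is empty and the counter is $0$. Suppose that an $(l+1)$-cell with centre $z$ lies in an $l$-cell with data $(s_l,G_l)$.
\begin{itemize}
\item If $|s_l|$ is even, let $G=G_l+D_l(z)$. If $|G|<1$, keep the position and set $G_{l+1}=G$. Otherwise append the sign of $G$ to the position and set $G_{l+1}=0$.
\item If $|s_l|$ is odd, set $G_{l+1}=0$. Look for the lexicographically least pair $(t,u)$ with $t\in I_l$ and $u\in S_t$ such that $d_{t,u}(z)\le p_t^4$ and $u$ spells some $b$ at time $t$. If there is one, append $b$. Otherwise keep the position.
\end{itemize}
For $x$ outside all the grid lines, this defines $s_l(x)$ and $G_l(x)$. The \emph{play of $x$} is the finite or infinite sequence $\bigcup_ls_l(x)$.

Now fix a colouring $c$. Put
\[
j_l(x)=\begin{cases}1+\min\{l,c(s_l(x))\}&\text{if $|s_l(x)|$ is odd,}\\ 1+l&\text{otherwise.}\end{cases}
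\]
Then $j_l(x)\to\infty$ exactly when the play of $x$ either is infinite and won by Seeker, or is finite of even length. We say that $x$ \emph{$\lambda$-avoids the holes} if
\begin{enumerate}
\item[(H)] $|d_{t,u}(x)-4p_t^4|\ge2^{-\lambda j_l(x)}p_t^4$ for all $l$, all $t\in I_l$ and all $u\in S_t$.
\end{enumerate}
For $u\ne v_t$, this inequality follows from (F2). Define
\[
K_c=\{x\in X: x\text{ $2$-avoids the holes}\}.
\]
Each $j_l$ is locally constant on $X$, so $K_c$ is compact.

\begin{lemma}\label{l_porous}
If $x\in K_c$ and $j_l(x)\not\to\infty$, then $\limsup_{y\to x}\dist(y,K_c)/|y-x|>0$.
\end{lemma}

\begin{proof}
Suppose that $j_l(x)=j$ for infinitely many $l$. For such an $l$, (F1) gives $t\in I_l$ and $u\in S_t$ with $d_{t,u}(x)\le2p_t^4$. Moving vertically by at most $4p_t^4$, we reach a point $y$ with $d_{t,u}(y)=4p_t^4$. The open ball of radius $4^{-j-1}p_t^4$ about $y$ lies in the $l$-cell of $x$, by (F2), and all its points violate (H) for $\lambda=2$.
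\end{proof}

\subsection{From Builder's strategy to a function}

\begin{proposition}\label{p_builder}
If Builder has a robust strategy in the game of $c$, then $K_c$ is a non-differentiability set.
\end{proposition}

\begin{proof}
Let $\sigma$ be the strategy, and let $\Lambda(r)=\max\{0,\min\{r,1-r\}\}$. Let $s$ be a position of length $2k$ in which Builder has deviated from $\sigma$ exactly $i$ times. Put
\[
m_s(G)=(-1)^i\sigma(s)\bigl(2^{-k}+\Lambda(-\sigma(s)G)\bigr).
\]
Define the \emph{bet} $m_l$ to be $m_{s_l}(G_l)$ on each $l$-cell that meets $X$ and has $|s_l|$ even, and $0$ elsewhere. Then $|m_l|\le2$, and $m_lF_l$ is Lipschitz by Lemma \ref{l_signal}(3). Let $f=\sum_lm_lF_l$. The series converges uniformly.

\begin{claim}
$f$ is Lipschitz.
\end{claim}

We first show that the capital $\sum_{l<L}m_l(x)D_l(x)$ is $O(1)$ for $x\in X$. The function $m_s$ is $1$-Lipschitz and has the primitive
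\[
\Phi_s(G)=(-1)^i\Bigl(2^{-k}\sigma(s)G-\int_0^{-\sigma(s)G}\Lambda\Bigr).
\]
So $m_s(G)D$ differs from $\Phi_s(G+D)-\Phi_s(G)$ by at most $D^2/2$. By \eqref{e_quad}, these errors have a bounded sum. The differences telescope over the stages spent at $s$, leaving $\Phi_s(G)$, where $G$ is the last value reached by the counter before any reset. Here $|G|\le7$.

For the position which has not yet been left, if there is one, this term is $O(1)$. If $s$ is left by the move $\sigma(s)$, it is $O(2^{-k})$. If $s$ is left by a deviation, it is $-(-1)^i/4+O(2^{-k})$. The terms $(-1)^i/4$ alternate in sign, so the capital is bounded.

Now let $y$ lie outside the grid lines, and fix $L$. If the $0$-cell of $y$ misses $X$, all bets at $y$ vanish. Otherwise let $L'\le L$ be greatest such that the $L'$-cell of $y$ contains a point $x\in X$. For $l<L'$ we have $m_l(y)=m_l(x)$ and $(\bar A_l,\bar q_l)(y)=(D_l(x),0)+O(2^{-l})$. Hence, for almost every $y$,
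\[
\sum_{l\le L}m_l(y)\nabla F_l(y)=\sum_{l<L'}m_l(x)\,(D_l(x),0)+O(1)=O(1).
\]
This proves the claim.

\begin{claim}
If $x\in X$ and $m_l(x)\not\to0$, then $f$ is not differentiable at $x$.
\end{claim}

For a function $g$, let $\Omega(g)$ be the difference between the upper and lower limits of $(g(x_1,x_2+r)-g(x))/r$ as $r\downarrow0$. Each $F_l$ is piecewise polynomial on vertical lines, and $m_l$ is constant near $x$. So $\Omega(f)=\Omega(f_L)$ for every $L$, where $f_L=\sum_{l\ge L}m_lF_l$.

Let $l\ge L$, $t\in I_l$ and $r=p_t^5$. The ball $B(x,2r)$ lies in the $l$-cell of $x$. By Lemma \ref{l_signal}, the terms of $f_L$ with times at most $t$ have total vertical derivative $m_l(x)q_t(x)+O(2^{-L})$ almost everywhere on this ball. The sum of the later terms is $O(2^{-l}r)$. So the difference quotient of $f_L$ at $r$ is $m_l(x)q_t(x)+O(2^{-L})$. In every stage, $q_t(x)$ takes both the values $0$ and $1$. Letting $L\to\infty$, we get $\Omega(f)\ge\limsup_l|m_l(x)|>0$.

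\begin{claim}
If $x\in X$ and $m_l(x)\to0$, then $j_l(x)\not\to\infty$.
\end{claim}

The play of $x$ cannot stop at length $2k$, for then $|m_l(x)|\ge2^{-k}$ for all large $l$. If it stops at an odd length, then $j_l(x)$ is bounded. Suppose that it is infinite. Since $D_l(x)\to0$, before each sufficiently late deviation the number $-\sigma(s_l)G_l$ visits $[1/4,3/4]$, and at that stage $|m_l(x)|\ge1/4$. So there are only finitely many deviations, and Builder wins the play. The claim follows.

\smallskip
To finish, take $M>2\Lip(f)$ and put $f^*=f+M\dist(\cdot,K_c)$. Let $x\in K_c$. If $\dist(y,K_c)=o(|y-x|)$ as $y\to x$, then $j_l(x)\to\infty$ by Lemma \ref{l_porous}. By the last two claims $f$ is not differentiable at $x$, and neither is $f^*$.

Otherwise there is a sequence of points $y\to x$, with nearest points $y'\in K_c$, such that $|y-y'|/|y-x|$ is bounded away from zero. Suppose that $f^*$ has a gradient $P$ at $x$. Since $f^*\ge f$ with equality at $x$, we have $|P|\le\Lip(f)$. But $f^*(y)-f^*(y')\ge(M-\Lip(f))|y-y'|$ gives $|P|\ge M-\Lip(f)$, a contradiction.
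\end{proof}

\subsection{Segments near good points}
In this subsection and the next, $\tau$ is a winning strategy for Seeker in the game of $c$.

\begin{definition}
A pair $(x,v)$ is \emph{$\lambda$-good} if $x$ $\lambda$-follows $v$, $x$ $\lambda$-avoids the holes, and
\begin{enumerate}
\item[(O)] whenever $t\in I_l$, $|s_l(x)|$ is odd and $v_t$ spells $b$ at time $t$, we have $b=\tau(s_l(x))$.
\end{enumerate}
\end{definition}

Suppose that $(x,v)$ is $\lambda$-good and that a pair $(t,u)$ produces a move of Seeker in the play of $x$. Then $d_{t,u}(x)<p_t^3$, so $u=v_t$ by (F2). Thus every move of Seeker is spelled by $v$, and the play of $x$ is consistent with $\tau$. Let $N(x)\le\infty$ be the number of Seeker's moves in this play.

The next lemma lets us switch to a new slope close to a good point. In case (a) the switch makes Seeker's next move. In case (b) it changes the direction by a definite amount.

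\begin{lemma}\label{l_segments}
Let $1\le\lambda<\mu<\lambda'\le2$, and let $(x,v)$ be $\lambda$-good. Let $h\to0$ along a sequence, let $t=t(h)$ be least with $p_t^{1+\mu}\le h$, and let $u=u(h)\in S_{t+1}$. Let $v'$ agree with $v$ before time $t$ and equal $u$ from time $t$ on. Assume one of the following.
\begin{enumerate}
\item[(a)] The play of $x$ is a position $s$ of odd length, $h=p_t^{1+\mu}$, $t-1$ is a power of $9$, and $u$ spells $\tau(s)$ at time $t+1$.
\item[(b)] We have $j_l(x)\to\infty$ and $u\in S_{t-1}$, and $|u-v_{t-1}|$ is bounded away from $0$.
\end{enumerate}
Then any line of slope $u$ can be translated vertically by $o(h)$ so that $(x',v')$ is $\lambda'$-good for all its points $x'\in B(x,10h)$ outside a set of length $o(h)$. In case (a), these points have $N(x')>N(x)$.
\end{lemma}

\begin{proof}
We take $h$ small, so that $t$ is large and $p_t^{1+\mu}\le h<p_{t-1}^{1+\mu}$. Put $B=B(x,10h)$. After a translation by at most $6p_t^4=o(h)$, the line has equation $x_2-ux_1=y$, where $y\in p_{t+1}\Z$ and $\dist(y,p_t\Z)\ge5p_t^4$.

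Replacing $\lambda$ by $\lambda'$ relaxes each inequality at time $k$ in (F1), (F2) and (H) by at least $\varepsilon p_k^5$, where $\varepsilon>0$ depends only on $\lambda$ and $\lambda'$. For (H), this uses $1\le j_l\le l+1\le k$. For $k\le t-2$ we have $h\le p_{t-1}p_k^5$, so this slack absorbs any movement within $B$.

\emph{Condition} (F2). At times $k\le t-2$ it holds throughout $B$, by the slack. The same is true at time $t-1$, since $h$ and $p_{t-1}^{1+\lambda'}$ are both $o(p_{t-1}^{1+\lambda})$. In particular,
\begin{equation}\label{e_cell}
\text{$B$ lies in the $l$-cell of $x$ whenever $9^l<t$.}
\end{equation}
For $k\ge t$, the slopes in $S_k\setminus\{u\}$ differ from $u$ by at least $4^{-k-1}$. By \eqref{e_cross}, the points of the line in $B$ that violate (F2) at these times have total length at most a constant times
\[
\sum_{k\ge t}4^k\bigl(hp_k+4^kp_k^{1+\lambda'}\bigr)\le h\sum_{k\ge t}4^k\bigl(p_k+4^kp_k^{\lambda'-\mu}\bigr)=o(h).
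\]
We discard them.

\emph{Condition} (F1). Let $k\in[3^i,\lambda3^i]$ be a witness for $x$. If $k\le t-2$, it is a witness for $x'$ by the slack. If $k\ge t+1$, it is a witness because $d_{k,u}(x')=0$. If $k$ is $t-1$ or $t$, then $i$ is large, so $t+1\le\lambda'3^i$ and $t+1$ is a witness.

\emph{Condition} (H). At time $k$, only the slope $v'_k$ needs attention. The times $k\ge t$ are covered by the choice of $y$, and the times $k\le t-2$ by \eqref{e_cell} and the slack. In case (a) the slack also covers time $t-1$, since $h=o(p_{t-1}^5)$.

In case (b), let $t-1\in I_l$, and put $\rho=2^{-\lambda j_l(x)}p_{t-1}^4$ and $\rho'=2^{-\lambda'j_l(x)}p_{t-1}^4$. Then $\rho'=o(\rho)$. If $40h\le\rho-\rho'$, no point of $B$ violates (H) at time $t-1$. For the remaining $h$ we have $\rho'=o(h)$. The violating points of $B$ lie in at most two strips of slope $v_{t-1}$ and vertical width $2\rho'$. Our line crosses them at an angle bounded away from zero, so again we discard length $o(h)$.

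\emph{Condition} (O). At times before $t$ it follows from \eqref{e_cell}. In case (b), $u$ spells nothing at any time $k\ge t$. In case (a), write $t-1=9^l$. Then $s_l(x')=s$ by \eqref{e_cell}, and $u$ spells only at time $t+1\in I_l$, where it spells $\tau(s)$. So (O) holds. Moreover $d_{t+1,u}(x')=0$, so a move of Seeker is appended to $s$ at stage $l$.
\end{proof}

\subsection{From Seeker's strategy to a point of differentiability}\label{s_seeker}

\begin{proposition}\label{p_seeker}
If Seeker has a winning strategy in the game of $c$, then $K_c\times[0,1]^{n-2}$ is universal.
\end{proposition}

\begin{proof}
Planar notions are applied to points of $\R^n$ through their first two coordinates. Let $f:\R^n\to\R$ be Lipschitz. We may assume that $\Lip(f)\le1/100$. Let $\mathcal M$ be the uncentred Hardy--Littlewood maximal operator on $\R$. Fix $C_0$ such that $\|\mathcal Mg\|_2^2\le\frac1{12}C_0^2\|g\|_2^2$ for all $g$, and put $C_1=2(C_0+2)$.

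\smallskip\noindent\emph{The optimization.}
Let $e^0=(1,2,0,\dots,0)$. Let $Z$ be the set of triples $z=(x,v,e)$ such that
\begin{itemize}
\item $x\in(0,1)^n$, and $(x,v)$ is $\lambda$-good for some $\lambda<2$;
\item $e\in\R^n$, $e_1=1$, $|e-e^0|\le1$, and $v_t=e_2$ for all large $t$;
\item the derivative $a(z)=Df(x;e)$ exists.
\end{itemize}
For such triples $|a(z)|\le1/25$. Also $N(x)<\infty$, because $v$ spells only finitely often. By \eqref{e_start} and its proof, a positive measure set of points on a line of direction $e^0$ is $1$-good with $v^0\equiv2$. So there is a triple $z^0=(x^0,v^0,e^0)\in Z$.

We reward Seeker's moves by the bonus $b(x)=-2^{-N(x)}/10$. We shall choose triples $z^i=(x^i,v^i,e^i)$ and sets $Z=M_{-1}\supseteq M_0\supseteq M_1\supseteq\cdots$. Write $a^i=a(z^i)$ and
\[
\Psi_i(z)=a(z)-E(v)+b(x)-\sum_{k=0}^i2^{-k}|e-e^k|^2,\qquad\nu_i=\Psi_i(z^i).
\]
Put $\lambda_{-1}=2$ and $t_{-1}=0$. Given $z^i\in M_{i-1}$, choose $\lambda_i<\lambda_{i-1}$ such that $(x^i,v^i)$ is $\lambda$-good for some $\lambda<\lambda_i$. Choose $t_i>t_{i-1}$ such that $v^i$ is constant from time $t_i$ on. Choose $\rho_i\in(0,2^{-i}]$ so small that
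\begin{itemize}
\item the closure of $B(x^i,\rho_i)$ lies in $B(x^{i-1},\rho_{i-1})$, or in $(0,1)^n$ if $i=0$;
\item this ball projects into a single cell, whose position already contains all of Seeker's moves in the play of $x^i$;
\item $|f(x^i+re^i)-f(x^i)-ra^i|\le2^{-i}|r|$ for $|r|\le\rho_i$.
\end{itemize}
Let $M_i$ consist of those $z=(x,v,e)\in M_{i-1}$ for which
\begin{enumerate}
\item[(M1)] $|x-x^i|<\rho_i$, and $(x,v)$ is $\lambda$-good for some $\lambda<\lambda_i$;
\item[(M2)] $v_t=v^i_t$ for $t\le t_i$, and $|v_t-e^i_2|\le2^{-i}$ for $t>t_i$;
\item[(M3)] $\Psi_i(z)\ge\nu_i$;
\item[(M4)] for all $k\le i$ and $|r|\le\rho_k$,
\[
|f(x+re^k)-f(x)-ra^k|\le\Bigl(20\cdot2^{-k}+C_1\sqrt{\Psi_i(z)-\nu_k}\Bigr)|r|.
\]
\end{enumerate}
For $i\ge1$ we have $\nu_i=\Psi_{i-1}(z^i)\ge\nu_{i-1}$. It follows that $z^i\in M_i$ for all $i$. On $M_0$, condition (M3) gives
\begin{equation}\label{e_M0}
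E(v)+|e-e^0|^2\le\tfrac2{25}+\tfrac1{10}<\tfrac14.
\end{equation}
Consider the set of $z\in M_i$ with $\Psi_i(z)\ge\sup_{M_i}\Psi_i-8^{-i-1}$. Choose $z^{i+1}$ in this set so that $E(v)+b(x)$ is within $8^{-i-1}$ of its supremum over the set. This completes the recursion.

For $i\ge1$ and $z\in M_i$ we have
\begin{equation}\label{e_near}
\Psi_{i-1}(z)\le\nu_i+8^{-i},\qquad|e-e^i|\le2^{-i},\qquad|a(z)-a^i|\le10\cdot2^{-i}.
\end{equation}
The first inequality comes from the choice of $z^i$. The second follows from $2^{-i}|e-e^i|^2=\Psi_{i-1}(z)-\Psi_i(z)$, and it uses only (M3) and $z\in M_{i-1}$. For the third, note that $E(v)\ge E(v^i)$ by (M2) and $b(x)\ge b(x^i)$ by (M1). By the choice of $z^i$, these two increments add up to at most $8^{-i}$. Also $\Psi_{i-1}(z)-\Psi_{i-1}(z^i)\in[0,8^{-i}]$, and the quadratic sum in $\Psi_{i-1}$ is $8$-Lipschitz in $e$. The third inequality follows. The last two inequalities in \eqref{e_near} hold trivially for $i=0$ as well.

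\smallskip\noindent\emph{The limit.}
From now on, $x,v,e,a,\nu$ denote the limits of $x^i,v^i,e^i,a^i,\nu_i$. We have $v_t=v^i_t$ for $t\le t_i$, and $v$ satisfies (M2) for every $i$. In particular $v_t\to e_2$.

The pair $(x,v)$ is $\lambda_i$-good for every $i$. Indeed, (F1) and (F2) are closed conditions. So $x$ is off the grid lines, each of its cells contains $x^k$ for all large $k$, and (H) and (O) pass to the limit too. By \eqref{e_M0}, $x\in K_c\times[0,1]^{n-2}$.

Applying (M4) to $z^i$ and letting $i\to\infty$, we get
\begin{equation}\label{e_mod}
|f(x+re^k)-f(x)-ra^k|\le\bigl(20\cdot2^{-k}+C_1\sqrt{\nu-\nu_k}\bigr)|r|\qquad(|r|\le\rho_k).
\end{equation}
Hence $Df(x;e)=a$.

Put $\Pi(e')=\sum_{k\ge0}2^{-k}|e'-e^k|^2$. For $z'=(x',v',e')\in Z$, put
\[
\Psi(z')=a(z')-E(v')+b(x')-\Pi(e'),
\]
so that $\Psi\le\Psi_i$ for all $i$. Since $E$ is lower semicontinuous and $b(x)\ge b(x^i)$,
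\begin{equation}\label{e_value}
a-E(v)+b(x)-\Pi(e)\ge\nu.
\end{equation}
Let $P\in\R^n$ be determined by $P\cdot e=a$ and by $P\cdot\Delta=\nabla\Pi(e)\cdot\Delta$ whenever $\Delta_1=0$. Then
\begin{equation}\label{e_P}
P\cdot e'-\Pi(e')=a-\Pi(e)-2|e'-e|^2\qquad\text{whenever }e'_1=1.
\end{equation}
By \eqref{e_near}, $|\nabla\Pi(e)|\le3$. The function $\tilde f(y)=f(y)-f(x)-P\cdot(y-x)$ is therefore $20$-Lipschitz, and $D\tilde f(x;e)=0$.

We show that $f$ has gradient $P$ at $x$. Suppose not. The play of $x$ is consistent with $\tau$, so one of the following two cases occurs.

\smallskip\noindent\emph{Case} (a): \emph{the play of $x$ is a position $s$ of odd length.}
Put $\eta=2^{-N(x)}/40$, $\gamma_0=\eta/4$, $\Delta=0$ and $\tilde x=x$.

\smallskip\noindent\emph{Case} (b): $j_l(x)\to\infty$.
Since $\tilde f$ is Lipschitz and does not have gradient $0$ at $x$, there are $\varepsilon>0$, $y\in\R^n$ and $r_k\downarrow0$ with $|\tilde f(x+r_ky)|\ge\varepsilon r_k$. Write $y=y_1e+\zeta$, so that $\zeta_1=0$. After perturbing $y$ and decreasing $\varepsilon$, we may assume that $\zeta_2\ne0$. Put $\eta=0$, $\gamma_0=\varepsilon\xi/5$ and $\Delta=\xi\zeta$, where $\xi>0$ is so small that
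\begin{equation}\label{e_small}
|\Delta|\le1/10,\qquad100|\Delta|\le\sqrt{\gamma_0},
\end{equation}
and $|\xi y_1|\le1$. Let $h$ run through the numbers $r_k/\xi$, and put $\tilde x=x+\xi y_1he$. Then
\begin{equation}\label{e_apex}
|\tilde f(\tilde x+h\Delta)|\ge5\gamma_0h.
\end{equation}

\smallskip
In both cases \eqref{e_small} holds. Fix $i\ge1$ with $8^{-i}<\gamma_0/2$, and fix $\lambda_{i+1}=\lambda<\mu<\lambda'<\lambda_i$. In case (a), let $h$ run through the numbers $p_t^{1+\mu}$ with $t-1$ a power of $9$. For small $h$ we shall find $z'\in M_i$ with $\Psi(z')\ge\nu+\gamma_0/2$. This contradicts the first inequality in \eqref{e_near}.

\smallskip\noindent\emph{A better triple.}
Consider the broken line
\[
w(r)=\tilde x+re+(h-|r|)^+\Delta,\qquad r\in\R.
\]
Its two legs, over $[-h,0]$ and $[0,h]$, lie in $B(x,9h)$ and have directions $e\pm\Delta$. Let $t=t(h)$ be as in Lemma \ref{l_segments}. For each leg choose a slope $u=e_2\pm\Delta_2+o(1)$ that satisfies the corresponding case of the lemma. In case (b) this is possible because $v_{t-1}\to e_2$ and $\Delta_2\ne0$. Replace the second coordinate of the direction of the leg by $u$, and translate the leg as in the lemma.

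We obtain a path $\tilde w$ which equals $w$ outside $[-h,h]$ and satisfies $|\tilde w-w|=o(h)$. It is affine on each leg and may jump at $-h,0,h$. For all $r\in(-h,h)$ outside a set of measure $o(h)$, the point $\tilde w(r)$ forms a $\lambda'$-good pair with the itinerary $v'$ of its leg.

Let $g=(\tilde f\circ\tilde w)'+\eta$ almost everywhere on $(-h,h)$, and $g=0$ elsewhere. For a leg with direction $e'$ we have $|P\cdot e'|\le|a|+3|e'-e|$, so $|g|\le1$. Put $J=\int g^+$. Since $D\tilde f(x;e)=0$, we have $\int g=2\eta h+o(h)$. This gives $J\ge4\gamma_0h$ in case (a). In case (b) the same bound follows from \eqref{e_apex}, since the integrals of $g$ over the two legs are $\pm\tilde f(w(0))+o(h)$. In both cases,
\[
\int g^2\le\int|g|=2J-\int g\le3J.
\]
The set $\{g<\gamma_0\}$ contributes at most $2\gamma_0h\le J/2$ to $\int g^+$. The set $\{\mathcal Mg>C_0\sqrt{g^+}\}$ contributes at most $C_0^{-2}\|\mathcal Mg\|_2^2\le J/4$. So the set on which
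\begin{equation}\label{e_r0}
g\ge\gamma_0\quad\text{and}\quad\mathcal Mg\le C_0\sqrt g
\end{equation}
has measure at least $J/4\ge\gamma_0h$.

For small $h$ we can therefore pick $r_0$ satisfying \eqref{e_r0}, at distance at least $\gamma_0h/8$ from $\{-h,0,h\}$, such that $\tilde f\circ\tilde w$ is differentiable at $r_0$ and $x'=\tilde w(r_0)$ satisfies the conclusion of Lemma \ref{l_segments}. Let $v'$ and $e'$ be the itinerary and the direction of its leg. Then $z'=(x',v',e')\in Z$. Put $\gamma=g(r_0)+\eta\ge\gamma_0$.

We have $a(z')=P\cdot e'+\gamma-2\eta$ and $|e'-e|=|\Delta|+o(1)$. Since $v_k\to e_2$, we have $E(v')\le E(v)+|\Delta|^2+o(1)$. Also $b(x')\ge b(x)+2\eta-o(1)$. In case (a) this holds because $N(x')>N(x)$, and in case (b) because $x'$ eventually lies in any given cell of $x$. By \eqref{e_value}, \eqref{e_P} and \eqref{e_small},
\begin{equation}\label{e_gain}
\Psi(z')\ge\nu+\gamma-3|\Delta|^2-o(1)\ge\nu+\gamma/2.
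\end{equation}

\smallskip\noindent\emph{The better triple lies in $M_i$.}
We check that $z'\in M_0,\dots,M_i$ in turn, for small $h$. Condition (M1) is clear, and (M3) follows from \eqref{e_gain}. Then the second inequality of \eqref{e_near} applies to $e'$. Together with (M2) for $v$ and $t(h)>t_i$, it gives (M2) for $v'$.

For (M4) it suffices, by \eqref{e_gain}, to show for $k\le i$ and $|r|\le\rho_k$ that
\begin{equation}\label{e_goal}
|f(x'+re^k)-f(x')-ra^k|\le\Bigl(20\cdot2^{-k}+C_1\sqrt{\nu-\nu_k+\gamma/2}\Bigr)|r|.
\end{equation}
Fix $R$, independent of $h$, such that
\[
1/R\le C_1\bigl(\sqrt{\nu-\nu_k+\gamma_0/2}-\sqrt{\nu-\nu_k}\bigr)\qquad(k\le i).
\]
Replacing $x$ by $x'$ changes the left side of \eqref{e_mod} by at most $2|x'-x|/100\le h$. This proves \eqref{e_goal} for $|r|\ge Rh$.

For $|r|\le Rh$ we claim that
\begin{equation}\label{e_short}
|\tilde f(x'+re')-\tilde f(x')|\le\bigl(\mathcal Mg(r_0)+\eta+40|\Delta|+o(1)\bigr)|r|.
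\end{equation}
If $r_0+r$ lies in the same open leg as $r_0$, this follows by integrating $g-\eta$. Otherwise $|r|\ge\gamma_0h/8$, so errors of size $o(h)$ are $o(|r|)$. The jumps of $\tilde f\circ\tilde w$ are $o(h)$, and so are its values on $[-(R+1)h,(R+1)h]\setminus[-h,h]$. Hence
\[
|\tilde f(\tilde w(r_0+r))-\tilde f(x')|\le(\mathcal Mg(r_0)+\eta+o(1))|r|.
\]
Moreover $|\tilde w(r_0+r)-x'-re'|\le(2|\Delta|+o(1))|r|$, and \eqref{e_short} follows.

Finally, by \eqref{e_near},
\[
|e'-e^k|+|P\cdot e'-a^k|\le11\cdot2^{-k}+4|\Delta|+o(1).
\]
Combine this with \eqref{e_short}, \eqref{e_r0}, \eqref{e_small} and $\eta\le\sqrt\gamma$. For small $h$, the left side of \eqref{e_goal} is then at most $\bigl(11\cdot2^{-k}+(C_0+2)\sqrt\gamma\bigr)|r|$. By the choice of $C_1$, this proves \eqref{e_goal}. So $z'\in M_i$, which is the desired contradiction.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{t_main}]
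By Proposition \ref{p_upper}, $\U_n\in\GP$. Let $A\subseteq2^\N$ be in $\GP$, take $c_\alpha$ from Lemma \ref{l_normal}, and put $K^\alpha=K_{c_\alpha}\times[0,1]^{n-2}$. If $\alpha\in A$, then $K^\alpha$ is universal by Proposition \ref{p_seeker}. If $\alpha\notin A$, then Proposition \ref{p_builder} gives a Lipschitz function of the first two coordinates which is nowhere differentiable on $K^\alpha$.

It remains to make the dependence on $\alpha$ continuous. Let $K^\alpha_l$ be defined like $K^\alpha$, but with (H) imposed only at stages up to $l$. These compact sets decrease to $K^\alpha$, and each is a locally constant function of $\alpha$. Choose a finite $2^{-l}$-net $Y^\alpha_l\subseteq K^\alpha_l$ that depends only on $l$ and $K^\alpha_l$. The set $K^\alpha\cup\bigcup_lY^\alpha_l$ is compact, and it is within Hausdorff distance $2^{-l}$ of $Y^\alpha_0\cup\dots\cup Y^\alpha_l$. So it depends continuously on $\alpha$. By Theorem \ref{t_dymond}, it is universal if and only if $K^\alpha$ is.
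\end{proof}

\section{Consequences}

Throughout this section $n\ge2$. By Theorem \ref{t_main} and Subsection \ref{s_games}, the complement of $\U_n$ is not in $\GP$.

\subsection{Geometric criteria}

\begin{corollary}\label{c_souslin}
$\U_n$ is $\boldsymbol\Delta^1_2$, but it does not belong to the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. In particular, it is neither analytic nor coanalytic.
\end{corollary}

\begin{proof}
The class $\GP$ contains the open sets and the closed sets. It is closed under the Souslin operation: Seeker plays a branch, and Builder may stop him at any node and play the game attached to that node, losing if he never does so. Exchanging the roles in the first phase shows closure under the dual operation. So the sets that lie in $\GP$ together with their complements form a $\sigma$-algebra closed under the Souslin operation, and $\U_n$ is not among them.
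\end{proof}

One might still hope that every compact non-differentiability set splits into countably many pieces of a simple kind. This fails too.

\begin{corollary}
Let $\mathcal B$ be an analytic family of compact non-differentiability sets in $[0,1]^n$. Then some compact non-differentiability set cannot be covered by countably many members of $\mathcal B$. This applies in particular to the family of compact sets $B$ for which there is a Lipschitz $f$ with $\inf_{x\in B}\delta(f,x)>0$.
\end{corollary}

\begin{proof}
We may assume that $\emptyset\in\mathcal B$. Let $U_0,U_1,\dots$ be a base of open sets with $U_0\supseteq[0,1]^n$. For a compact $K$, say that $S\subseteq\N$ \emph{supports} $i$ if $K\cap U_i\subseteq B\cup\bigcup_{j\in S}U_j$ for some $B\in\mathcal B$. This relation is analytic, so it is the projection of a closed relation with a witness in $\N^\N$.

Consider the following game, starting with $i=0$. Seeker writes a set $S$ and a witness, digit by digit. At any moment Builder may pick some $j$ already placed in $S$ and restart with $j$ in place of $i$. Seeker wins if there are finitely many restarts and his last witness shows that his last set supports the last index. The payoff is $\bSigma^0_2$.

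Call a set \emph{covered} if it lies in a countable union of members of $\mathcal B$. If $K$ is not covered, Builder wins by restarting whenever some $j$ appears for which $K\cap U_j$ is not covered. Suppose that $K$ is covered. For ordinals $\xi$, let $S_\xi$ be the set of indices supported by $\bigcup_{\xi'<\xi}S_{\xi'}$, and let $S_\infty$ be the union of all $S_\xi$. If the compact set $K\setminus\bigcup_{j\in S_\infty}U_j$ were nonempty, the Baire category theorem would give a new index supported by $S_\infty$. So this set is empty, and $0\in S_\infty$. Seeker wins by making the ordinal of the index drop at each restart.

Thus the covered compact sets form a $\GP$ family. By Theorem \ref{t_dymond} it is contained in the complement of $\U_n$, and it cannot be the whole complement.

For the last assertion, fix a rational $\varepsilon>0$. The pairs $(f,B)$ with $f\in\mathcal L$ such that \eqref{e_closed} fails for all $x\in B$, $P\in\Q^n$ and $k$ form a $G_\delta$ set, because $B$ is compact. The family in question is the union over $\varepsilon$ of the projections of these sets.
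\end{proof}

\subsection{Effectively closed sets}
A function is \emph{hyperarithmetical} if it is computable relative to a hyperarithmetical oracle.

\begin{corollary}
There is a $\Pi^0_1$ null set $K\subseteq[0,1]^n$ such that some Lipschitz function is differentiable at no point of $K$, while every hyperarithmetical Lipschitz function is differentiable at some point of $K$.
\end{corollary}

\begin{proof}
The set $X$ is the projection of a $\Pi^0_1$ subset of the effectively compact space $[0,1]^2\times[1,3]^\N$, so it is $\Pi^0_1$. The numbers $D_l$ are rational and can be computed from the cell. So the holes form an open set which is effectively enumerable from $c$, and $K_c$ is $\Pi^0_1$ uniformly in $c$.

A tree $T$ on $\N$ is well-founded exactly when Seeker wins the game in which Builder has to play a branch of $T$. By Lemma \ref{l_normal} and Propositions \ref{p_builder} and \ref{p_seeker}, from a computable tree $T$ we obtain, uniformly, a $\Pi^0_1$ set $K^T\subseteq[0,1]^n$ which is a non-differentiability set exactly when $T$ is ill-founded.

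The statement ``$f$ is Lipschitz and is differentiable at no point of $K^T$'' is $\Pi^1_1$ in $T$ and a code for $f$. By Kleene's theorem on restricted quantification \cite[4D.3]{Mos}, the existence of a hyperarithmetical such $f$ is again $\Pi^1_1$. Ill-foundedness of computable trees is not $\Pi^1_1$. So for some ill-founded computable $T$ there is no hyperarithmetical such $f$. The set $K^T$ is null by Rademacher's Theorem.
\end{proof}

\section{Conclusion and future directions}

For $n\ge2$, deciding whether a compact set is a non-differentiability set is exactly as hard as deciding the winner of a $\bPi^0_3$ game. The description in Proposition \ref{p_upper} therefore has the least possible complexity. Our results do not exclude descriptions with two alternating quantifiers over reals, since the definition itself has this form. They do show that any description, including one by tangent fields as suggested in \cite{MP}, must be able to express all such games.

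We mention two problems.

\noindent(1) Preiss and Speight \cite{PS} showed that universal null sets exist for maps from $\R^n$ to $\R^m$ whenever $m<n$. Is the family of compact sets which are universal for such maps $\GP$-complete when $2\le m<n$? What is missing is an analogue of Proposition \ref{p_seeker}.

\noindent(2) Which oracles compute, for every $\Pi^0_1$ non-differentiability set, a Lipschitz function that is nowhere differentiable on it? It would be interesting to compare them with the oracles that compute winning strategies in $\Sigma^0_3$ games.

\begin{thebibliography}{99}

\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss, Differentiability of Lipschitz functions, structure of null sets, and other problems, \emph{Proceedings of the ICM 2010}, Vol.~III, 1379--1394.

\bibitem{AM} G.~Alberti and A.~Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016), 1--66.

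\bibitem{BP} J.~M.~Borwein and D.~Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, \emph{Trans. Amer. Math. Soc.} 303 (1987), 517--527.

\bibitem{CPT} M.~Cs\"ornyei, D.~Preiss and J.~Ti\v ser, Lipschitz functions with unexpectedly large sets of nondifferentiability points, \emph{Abstr. Appl. Anal.} 2005, no.~4, 361--373.

\bibitem{Davis} M.~Davis, Infinite games of perfect information, in \emph{Advances in Game Theory}, Ann. of Math. Studies 52, Princeton, 1964, 85--101.

\bibitem{DPR} G.~De Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{DM1} M.~Dor\'e and O.~Maleva, A compact null set containing a differentiability point of every Lipschitz function, \emph{Math. Ann.} 351 (2011), 633--663.

\bibitem{DM2} M.~Dor\'e and O.~Maleva, A compact universal differentiability set with Hausdorff dimension one, \emph{Israel J. Math.} 191 (2012), 889--900.

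\bibitem{Dy} M.~Dymond, On the structure of universal differentiability sets, \emph{Comment. Math. Univ. Carolin.} 58 (2017); arXiv:1607.05933.

\bibitem{DyM1} M.~Dymond and O.~Maleva, Differentiability inside sets with Minkowski dimension one, \emph{Michigan Math. J.} 65 (2016); arXiv:1305.3154.

\bibitem{DyM2} M.~Dymond and O.~Maleva, A dichotomy of sets via typical differentiability, \emph{Forum Math. Sigma} 8 (2020); arXiv:1909.03487.

\bibitem{FP} T.~Fowler and D.~Preiss, A simple proof of Zahorski's description of non-differentiability sets of Lipschitz functions, \emph{Real Anal. Exchange} 34 (2008/09), 127--138.

\bibitem{GT} A.~Galicki and D.~Turetsky, Randomness and differentiability in higher dimensions, arXiv:1410.8578.

\bibitem{LPT} J.~Lindenstrauss, D.~Preiss and J.~Ti\v ser, \emph{Fr\'echet Differentiability of Lipschitz Functions and Porous Sets in Banach Spaces}, Ann. of Math. Studies 179, Princeton, 2012.

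\bibitem{MP} O.~Maleva and D.~Preiss, Cone unrectifiable sets and non-differentiability of Lipschitz functions, \emph{Israel J. Math.} 232 (2019); arXiv:1709.04233.

\bibitem{Mos} Y.~N.~Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{P} D.~Preiss, Differentiability of Lipschitz functions on Banach spaces, \emph{J. Funct. Anal.} 91 (1990), 312--345.

\bibitem{PS} D.~Preiss and G.~Speight, Differentiability of Lipschitz functions in Lebesgue null sets, \emph{Invent. Math.} 199 (2015), 517--559.

\bibitem{Z} Z.~Zahorski, Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue, \emph{Bull. Soc. Math. France} 74 (1946), 147--178.

\bibitem{ZP} M.~Zelen\'y and J.~Pelant, The structure of the $\sigma$-ideal of $\sigma$-porous sets, \emph{Comment. Math. Univ. Carolin.} 45 (2004), 37--72.

\end{thebibliography}

\end{document}
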